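\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\Rinc}{R_{\mathrm{inc}}}
\newcommand{\Rins}{R_{\mathrm{ins}}}
\newcommand{\Rdyn}{R_{\mathrm{dyn}}}

\title{Sharp Redundancy Bounds for Incremental and Dynamic Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A retrieval data structure stores $v$-bit values for up to $n$ keys from a universe of size $U$, and may answer arbitrarily on other keys. Its redundancy is the space it uses beyond $nv$ bits. In the incremental and dynamic settings, the optimal redundancy was known up to constant factors for $n^3\le U\le \mathrm{poly}(n)$. We determine it up to an additive $o(n)$ bits, for all $\omega(n)\le U\le 2^{o(n)}$. The dynamic redundancy is
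\[
n\log\Big(\frac{e^2}{2}\,(1-2^{-v})\ln\frac Un\Big)\pm o(n)
\]
for every $v\ge1$, and the incremental redundancy is
\[
n\log e+n\log\Big(1+\frac{\log(U/n)}{v+\log\log(U/n)}\Big)\pm o(n)
\]
whenever $v\to\infty$. For bounded $v$, the second formula holds up to $O(n)$, and we obtain a formula with error $o(n)$ if values cannot be updated. These bounds give the exact shape of the known phase transition at $v\approx\log(U/n)$, and they reveal a second one at $v\approx\log\log(U/n)$.
\end{abstract}

\section{Introduction}

A \emph{retrieval data structure} maintains a set of at most $n$ keys from $[U]$, each carrying a $v$-bit value. The operation $\texttt{Query}(x)$ must return the value of $x$ if $x$ is in the set, and is unconstrained otherwise. Three operations may change the contents:
\begin{enumerate}
\item $\texttt{Update}(x,y)$ gives the value $y$ to a key $x$ that is present.
\item $\texttt{Insert}(x,y)$ adds an absent key $x$ with value $y$, provided that fewer than $n$ keys are present.
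\item $\texttt{Delete}(x)$ removes a key $x$ that is present.
\end{enumerate}
A sequence of operations is \emph{legal} if it respects these conditions. The \emph{static} problem allows none of the three operations. The \emph{value-dynamic} problem allows the first, the \emph{incremental} problem the first two, and the \emph{dynamic} problem all three. We also consider the \emph{insertion-only} problem, which allows just the second. A solution using $nv+R$ bits has \emph{redundancy} $R$.

The first two settings are now understood up to $o(n)$ bits, apart from one case. Static retrieval has redundancy $o(n)$ \cite{DP08,Por09}. For value-dynamic retrieval, minimal perfect hashing \cite{Meh82} gives $n\log e+o(n)$. Kuszmaul and Walzer \cite{KW24} proved a lower bound of $\Omega(n)$. Hu, Kuszmaul, Liang and Zhou \cite{HKLZ26} recently proved that $n\log e-o(n)$ is necessary when $v\to\infty$ and $U=\omega(n)$. The case of constant $v$ remains open.

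Once keys can be inserted, the known bounds are coarser. Following Chazelle et al.\ \cite{CKRT04}, Mortensen, Pagh and P\v{a}tra\c{s}cu \cite{MPP05} determined the total space to be $\Theta(nv+n\log\log(U/n))$. Demaine et al.\ \cite{DHPP06} achieved redundancy $O(n\log\log n)$ for polynomial universes, and resizable structures with redundancy $O(n\log\log(U/n))$ are now known (see \cite[Section 3.2]{BHKLZ26}). The work closest to ours is that of Kuszmaul, Putterman, Xu, Zhou and Zhou \cite{KPXZZ25}. For $n^3\le U\le\mathrm{poly}(n)$, they proved that the optimal redundancy is
\[
\Theta\Big(n+n\log\max\Big\{1,\frac{\log n}{v}\Big\}\Big)\quad\text{(incremental)},
\qquad
\Theta(n\log\log n)\quad\text{(dynamic)}.
\]
To our knowledge these are still the best bounds. They leave the leading constants undetermined, and their lower bounds do not cover universes such as $U=n^2$.

\paragraph{Our results.}
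Logarithms are binary, and throughout the paper
\[
L=\log(U/n),\qquad w=v+\log L,\qquad \gamma=1-2^{-v}.
\]
Let $\Rinc$, $\Rins$ and $\Rdyn$ be the optimal redundancies of incremental, insertion-only and dynamic retrieval.

\begin{theorem}\label{thm:inc}
Suppose that $\omega(n)\le U\le 2^{o(n)}$.
\begin{enumerate}
\item[(a)] If $v\to\infty$, then $\Rinc=n\log e+n\log(1+L/w)\pm o(n)$. The upper bound holds for every $v\ge1$.
\item[(b)] For every $v\ge1$, $\Rins=n\log(1+\gamma L/w)\pm o(n)$.
\end{enumerate}
Since $\Rins\le\Rinc$, it follows that $\Rinc=n\log(1+L/w)\pm O(n)$ for every $v\ge1$.
\end{theorem}

As an illustration, let $U=n^{1+c}$ for a constant $c>0$. For $v=\beta\log n$, the redundancy is $n\log(e(1+c/\beta))\pm o(n)$. This curve describes the phase transition found in \cite{KPXZZ25}. For $v=(\log n)^{\delta}$ with $0<\delta<1$, the redundancy is $(1-\delta)n\log\log n\pm O(n)$. At $v\approx\log\log n$ there is a second transition, and for all smaller $v$ the redundancy stays at $n\log\log n-n\log\log\log n\pm O(n)$.

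Our second theorem settles the dynamic setting for all value sizes.

\begin{theorem}\label{thm:dyn}
For every $v\ge1$, and whenever $U/n$ exceeds an absolute constant,
\[
\Rdyn=n\log\Big(\frac{e^2}{2}\,\gamma\ln\frac Un\Big)\pm O\Big(\frac{n\log L}{L}+\log(nL)\Big).
\]
\end{theorem}

Thus, for polynomial universes, deletions cost an extra $n\log\log\log n\pm O(n)$ bits even when $v=1$.

Two limitations should be stated. For incremental retrieval with bounded $v$, we do not determine the coefficient of the linear term. Also, our results concern space alone, and we make no claim about running time.

\paragraph{Model.}
As in the existential upper bound and the lower bounds of \cite{KPXZZ25}, we measure expected space and provide a free read-only random tape. Between operations, the data structure is a self-delimiting bit string, called its \emph{state}. Each new state and each answer is a function of the tape, the current state and the operation. Answers must be correct with probability one. The space is at most $S$ if, for every fixed legal sequence, the resulting state has expected length at most $S$. We write $q_\sigma(x)$ for the answer to $\texttt{Query}(x)$ in state $\sigma$.

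\section{Upper Bounds}\label{sec:upper}

\paragraph{Technical overview.}
Both constructions start from the scheme of \cite{MPP05,DHPP06}. Keys are replaced by short fingerprints, and a key whose fingerprint collides is stored in full, at a cost of about $L$ bits.

In the incremental setting we use the observation of \cite{KPXZZ25} that the space reserved for future values can be borrowed to detect collisions. They return this space through a few rounds of universe reduction. We return it a little at every insertion. Shortly before the structure is full, we freeze the existing fingerprints and keep a filter for them. The filter is an intersection of many random sets, and each later insertion discards one of these sets. The rate at which the filter degrades is chosen to keep the total space constant.

We use two standard encodings. First, a subset of $[M]$ of known size $k$ takes at most $k\log(eM/k)+1$ bits. This expression is concave and increasing for $k\in[0,M]$. Second, suppose that the tape lists independent random objects, each having some property with known probability $\pi$. The index of the first object with the property is geometric, so it can be stored in $\log(1/\pi)+O(1)$ expected bits. The object found is distributed as a random object conditioned on the property.

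\subsection{Incremental Retrieval}

We treat both parts of Theorem~\ref{thm:inc} together. Put $\kappa=1$ in the incremental version and $\kappa=\gamma$ in the insertion-only version. Define
\[
\lambda=\min\{w,L\},\quad d=\lceil n/\sqrt\lambda\,\rceil,\quad m=n-d,\quad M=\lceil nL\lambda\rceil,\quad
\alpha=\frac{\kappa L}{w}\cdot\frac nm,\quad \rho=\log(1+\alpha).
\]
We have $\lambda\to\infty$ and $d\log\lambda=o(n)$. Since $1+\alpha\ge\max\{1,L/(2w)\}\ge L/(2\lambda)$, we also have
\begin{equation}\label{eq:rho}
\log L\le\rho+\log\lambda+1 .
\end{equation}
For $m\le i\le n$, the false-positive rate of the filter when $i$ keys are present will be $p_i=p(z_i)$, where
\[
z_i=\frac{(n-i)w}{n},\qquad p(z)=\frac1{(1+\alpha)2^z-\alpha}.
\]
The function $p$ is decreasing, $p_n=1$, and
\begin{equation}\label{eq:ode}
\log\frac1{p(z)}+\alpha\int_z^\infty p(s)\,ds=z+\rho .
\end{equation}
Indeed, both sides have derivative $1$, and their difference tends to $0$ as $z\to\infty$.

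Let $h:[U]\to[M]$ be a random function read from the tape. We keep a set $\cE$ of \emph{exceptions}, which are explicit key-value pairs, and a table $\cT$ of fingerprint-value pairs. Just after the $m$th insertion we \emph{freeze} the table. Let $\Phi$ be the set of fingerprints in $\cT$. We build the following two objects from separate parts of the tape, and then empty $\cT$.
\begin{itemize}
\item The \emph{base} $\cB$ returns the value of each $f\in\Phi$. In the incremental version, it consists of an array of $|\Phi|$ values and the first random function $[M]\to[|\Phi|]$ that is injective on $\Phi$. Since $k!/k^k\ge e^{-k}$, it takes $|\Phi|(v+\log e)+O(1)$ expected bits. In the insertion-only version, it is the first random function $[M]\to\{0,1\}^v$ that is correct on $\Phi$. This takes $|\Phi|v+O(1)$ expected bits, and $\cB(f)$ is uniform for $f\notin\Phi$.
\item For each $m\le j<n$, consider random subsets of $[M]$ that include each element independently with probability $p_j/p_{j+1}$. The \emph{layer} $G_j$ is the first of them that contains $\Phi$.
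\end{itemize}
When $i\ge m$ keys are present, we keep only $G_i,\dots,G_{n-1}$, and call their intersection $F_i$. These layers take at most $m\log(1/p_i)+O(d)$ expected bits. We always have $\Phi\subseteq F_i\subseteq F_{i+1}$, and each $f\notin\Phi$ lies in $F_i$ with probability $p_i$.

To insert $(x,y)$ when $i$ keys are present, let $f=h(x)$ and proceed as follows.
\begin{enumerate}
\item If $f$ is in $\cT$, add $(x,y)$ to $\cE$.
\item Otherwise, if $i<m$ or $f\notin F_i$, add $(f,y)$ to $\cT$.
\item Otherwise, add $(x,y)$ to $\cE$. In the insertion-only version, skip this step if $\cB(f)=y$.
\end{enumerate}
A query for $x$ looks for $x$ in $\cE$, then for $h(x)$ in $\cT$, and finally returns $\cB(h(x))$. An update writes to the place from which the query would read.

To check correctness, note that after the freeze no fingerprint in $\Phi$ enters $\cT$. In the incremental version, each key outside $\cE$ therefore owns a private entry of $\cT$ or $\cB$. In the insertion-only version, a key skipped in step 3 has its fingerprint in every later filter. That fingerprint never enters $\cT$, so the key continues to be answered by $\cB$. In both versions, at most $v$ bits of value storage are spent per key.

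\begin{claim}\label{clm:exceptions}
When $i$ keys are present, the keys in $\cE$ take $o(n)$ expected bits if $i<m$. They take at most $m\alpha\int_{z_i}^\infty p(s)\,ds+o(n)$ expected bits if $i\ge m$.
\end{claim}

\begin{proof}
In expectation, at most $n^2/M\le n/(L\lambda)$ keys share a fingerprint with an earlier key. Any other key can become an exception only if it is inserted when $j\ge m$ keys are present, and it then does so with probability $\kappa p_j$. As $p$ is decreasing, $\mu=\E|\cE|$ satisfies
\[
\mu\le\frac n{L\lambda}+\kappa\sum_{j=m}^{i-1}p_j\le\frac n{L\lambda}+\frac{\kappa n}{w}\int_{z_i}^\infty p(s)\,ds,
\]
where the second term is absent for $i<m$. Also $\mu\le n/(L\lambda)+d=o(n)$. By concavity, the expected cost is at most $\mu L+\mu\log(en/\mu)+1=\mu L+o(n)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:inc}]
The sizes of all sets can be recorded in $O(\log n)$ bits. Before the freeze, the expected space is at most
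\[
mv+m\log\frac{eM}m+o(n)\le mw+O(n\log\lambda)\le n(v+\rho)-dw+O(n\log\lambda),
\]
by \eqref{eq:rho}. Since $dw\ge n\sqrt\lambda$, this is at most $n(v+\rho)$ for large $n$.

Now suppose that $i=m+j$ keys are present. The fingerprints in $\cT$ take at most $j\log L+O(d\log\lambda)$ bits. By Claim~\ref{clm:exceptions} and \eqref{eq:ode}, the layers and the keys in $\cE$ together take at most $m(z_i+\rho)+o(n)$ bits. Moreover, $mz_i\le(d-j)w$. Apart from the perfect hash function, the total is thus at most
\[
iv+j\log L+(d-j)w+m\rho+o(n)=nv+d\log L+m\rho+o(n)\le n(v+\rho)+o(n),
\]
again by \eqref{eq:rho}. The perfect hash function adds at most $n\log e$ bits in the incremental version. Finally, $\rho=\log(1+\kappa L/w)+o(1)$.
\end{proof}

\subsection{Dynamic Retrieval}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dyn}]
Hash the keys randomly into $M=\lceil\frac12\gamma n\ln(U/n)\rceil$ buckets. Each bucket has a counter for its number of keys, and each nonempty bucket has a \emph{default value}. We maintain the following invariant. Some key in each nonempty bucket has the default value, and the keys with other values are exactly the ones stored explicitly, as exceptions.

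Queries and insertions are immediate. A deletion decrements the counter and removes the key from the exceptions if it is there. If the counter is now positive and equals the number of exceptions in the bucket, we make the value of one of them the default, and drop all exceptions of the bucket having that value. An update is a deletion followed by an insertion.

At most $n$ values are stored. The counters take
\[
\Big\lceil\log\binom{M+n}{n}\Big\rceil\le n\log\Big(\frac e2\,\gamma\ln\frac Un\Big)+O(n/L+1)
\]
bits. Each exception shares its bucket with a non-exception of a different value. By Cauchy--Schwarz, at most $\gamma n^2/2$ pairs of keys have different values. So the expected number of exceptions is at most $\gamma n^2/(2M)\le n/\ln(U/n)$. By concavity, their keys take at most
\[
\frac n{\ln(U/n)}\Big(L+\log\big(e\ln(U/n)\big)\Big)+O(\log n)=n\log e+O\Big(\frac{n\log L}L+\log n\Big)
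\]
expected bits. Adding the three costs proves the bound.
\end{proof}

\section{Lower Bound for Incremental Retrieval}\label{sec:inc}

\paragraph{Technical overview.}
Following \cite{MPP05,KPXZZ25}, we consider the set of keys that are \emph{plausible} given the current state. If this set has density $p$, then the state holds $\log(1/p)$ bits about each key. A new key is plausible with probability $p$, and if its value is also unexpected, then the state must from then on hold about $L$ bits about it. We add these two costs at every point in time. The resulting recurrence matches \eqref{eq:ode}. We then show that updates cost a further $\log e$ bits per key.

The arguments of \cite{KPXZZ25} assume $U\ge n^3$, so that a set witnessing plausibility is unlikely to meet the later insertions. We avoid this assumption by working inside a random subuniverse of random size. (For filters, \cite{KLZ25,CSY26} also handle small universes, by other means.)

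\subsection{Lower Bound Set-up}\label{sec:setup}

This subsection is also used in Section~\ref{sec:dyn}. Assume that $L$ is sufficiently large, and put
\[
\eta=L^{-3},\qquad L'=L-3\log L .
\]
We sample the input as follows.
\begin{enumerate}
\item Choose an integer uniformly from $(U/2,U]$, and let $\Omega$ be a uniform subset of $[U]$ of that size.
\item Draw keys $x_1,\dots,x_N$ from $\Omega$ uniformly without replacement, where $N=\lfloor2nL^3\rfloor$.
\item Draw independent uniform values $y_1,\dots,y_N$.
\end{enumerate}
Note that $N/|\Omega|\le\eta$. All entropies and mutual informations are implicitly conditioned on the tape and on $\Omega$. For a data structure with space $S$, every state $\sigma$ considered below satisfies $H(\sigma)\le S$. The \emph{density} of a random set $C\subseteq\Omega$ is $\|C\|=\E[|C|/|\Omega|]$.

\begin{definition}
Let $\sigma$ be a state reached with $i$ keys present. An $i$-element set $A$ is \emph{consistent} with $\sigma$ if, on the same tape, some legal sequence ends in state $\sigma$ with key set $A$. For sets $D$ and $F$, define the \emph{plausible set}
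\[
P(\sigma;D,F)=\bigcup\big\{A\setminus D:\ A\text{ is consistent with }\sigma,\ D\subseteq A\subseteq\Omega\setminus F\big\}.
\]
We abbreviate $P(\sigma;D)=P(\sigma;D,\varnothing)$ and $P(\sigma)=P(\sigma;\varnothing)$.
\end{definition}

We repeatedly use the following \emph{replay principle}. Suppose that $A$ is consistent with $\sigma$, and that some operations are legal starting from $A$ and take $\sigma$ to $\sigma'$. Then the resulting key set is consistent with $\sigma'$. Moreover, $q_{\sigma'}(x)=q_\sigma(x)$ for every $x\in A$ that these operations do not touch.

The first claim says that future insertions destroy few plausible keys.

\begin{claim}\label{clm:feasible}
Let $\sigma$ and $D$ be determined by the tape, the first $t$ pairs, and randomness independent of $\Omega$ and the keys. Let $F=\{x_{t+1},\dots,x_{t+u}\}$ with $u\le n$. Then
\[
\E\,|P(\sigma;D)\setminus P(\sigma;D,F)|\le2n .
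\]
In particular, this set has density at most $\eta$.
\end{claim}

\begin{proof}
Condition on the data that determine $\sigma$ and $D$. The size $s=|\Omega|$ remains uniform in $(U/2,U]$. Given $s$, the sets $\Omega$ and $\Omega\setminus F$ are uniform supersets of $\{x_1,\dots,x_t\}$ of sizes $s$ and $s-u$. Let $\phi(s)\in[0,U]$ be the expected size of $P(\sigma;D)$ when it is defined using a uniform superset of size $s$ in the role of $\Omega$. Since $P(\sigma;D,F)\subseteq P(\sigma;D)$, the expectation in the claim is the average of $\phi(s)-\phi(s-u)$ over $s$. The sum of these differences telescopes to at most $uU$, and it has at least $U/2$ terms.
\end{proof}

We will use the Donsker--Varadhan inequality in the following form. If $a'$ is a copy of $a$ that is conditionally independent of $b$ given $\cG$, and $f>0$, then
\begin{equation}\label{eq:dv}
I(a;b\mid\cG)\ge\E\log f(a,b,\cG)-\log\E f(a',b,\cG).
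\end{equation}
It lets us account for both costs of a key at once.

\begin{claim}\label{clm:pair}
Suppose that, given side information $\cG$, the pair $(x,y)$ is uniform on $\Omega'\times\{0,1\}^v$, where $\Omega'\subseteq\Omega$ omits at most $N$ elements. Suppose that $q_\sigma(x)=y$. Let $B,C\subseteq\Omega$ be determined by $(\cG,\sigma)$, with $\E|B|\le2n$. Then
\[
I(\sigma;x,y\mid\cG)\ge v+\log\frac1{\|C\|+10\eta}+L'\Pr[x\in B]-3(\log L)\Pr[x\notin C].
\]
\end{claim}

\begin{proof}
The left side equals $v+I(\sigma;x\mid\cG)$. Apply \eqref{eq:dv} with
\[
f(x)=\eta^{\one[x\notin C]}\,(\eta2^L)^{\one[x\in B]}\le\one[x\in C]+\eta+\eta2^L\,\one[x\in B].
\]
For the copy $x'$, we have $\Pr[x'\in C]\le\|C\|+\eta$ and $\Pr[x'\in B]\le2n/(U/4)=8\cdot2^{-L}$. Hence $\E f(x')\le\|C\|+10\eta$.
\end{proof}

\subsection{The Cost of Insertions}\label{sec:insertions}

Fix an incremental or insertion-only data structure with space $S=n(v+r)$. In this section $\alpha=\gamma L/w$. We may assume that $r\le\log(1+\alpha)+2$, since otherwise there is nothing to prove. Recall that $L=o(n)$. In this subsection we also assume that $w=o(n)$.

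Fix a constant $K\ge2$, on which implicit constants may depend, and put
\[
z_i=\frac{(n-i)w}n,\qquad m=n-\Big\lfloor\frac{Kn}w\Big\rfloor,\qquad b=n-\Big\lceil\frac n{Kw}\Big\rceil .
\]
Then $m=n-o(n)$, $z_m=K-o(1)$ and $z_b=1/K+o(1)$.

A \emph{run} is specified by integers $a\in[m,n]$ and $k\in[0,m]$. We insert the first $a$ pairs. We then choose a uniform $k$-subset $J\subseteq[m]$ and update the keys $x_j$, $j\in J$, to fresh uniform values. Finally, we insert the pairs $a+1,\dots,n$. The \emph{plain run} has $a=m$ and $k=0$, so it uses no updates. For $a\le i\le n$, let $\sigma_i$ be the state after the updates with $i$ keys present, and define
\[
p_i=\|P(\sigma_i)\|+10\eta,\qquad c_i=\frac{\gamma L'}n\sum_{j=a}^{i-1}p_j .
\]
Let $X=(x_1,\dots,x_m)$, and let $\widehat Y$ list the values of these keys after the updates.

\begin{claim}\label{clm:basic}
In every run, and for all $a\le i\le n$,
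\begin{align}
S&\ge I(\sigma_i;X,\widehat Y)+(i-m)\Big(v+\log\frac1{p_i}\Big)+nc_i-o(n)\label{eq:basic1}\\
&\ge i\Big(v+\log\frac1{p_i}\Big)+nc_i-o(n).\label{eq:basic2}
\end{align}
\end{claim}

\begin{proof}
Reveal the first $i$ keys with their current values, in order. After the $a$th key, also reveal $J$ and the overwritten values. By the chain rule, $S$ is at least the sum of the conditional informations that $\sigma_i$ holds about the $i$ pairs. We apply Claim~\ref{clm:pair} to each pair with $C=P(\sigma_i)$, which contains every present key.

For the first $a$ pairs, take $B=\varnothing$. Each contributes at least $v+\log(1/p_i)$. For pair $j+1$ with $a\le j<i$, the state $\sigma_j$ is known, and we take
\[
B=\{x\in P(\sigma_j):q_{\sigma_i}(x)\ne q_{\sigma_j}(x)\}.
\]
By the replay principle, $B$ is disjoint from $P(\sigma_j;\varnothing,\{x_{j+1},\dots,x_i\})$. So $\E|B|\le2n$ by Claim~\ref{clm:feasible}. We have $x_{j+1}\in B$ exactly when $x_{j+1}\in P(\sigma_j)$ and $y_{j+1}\ne q_{\sigma_j}(x_{j+1})$. This has probability at least $\gamma(p_j-11\eta)$. Summing, and using $n\eta L'=o(n)$, gives both inequalities.
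\end{proof}

The next claim solves the recurrence.

\begin{claim}\label{clm:recurrence}
Consider a run, an index $i'\in[a,n]$, and a number $\rho\le\log(1+\alpha)+3$. Suppose that
\[
i\log(1/p_i)+nc_i\le n\rho+(n-i)v\qquad\text{for all }a\le i\le i'.
\]
Then, for all $a\le i\le i'$,
\[
2^{\rho-c_i}\ge(1-o(1))\big(2^{-z_{i'}}+\alpha(2^{-z_{i'}}-2^{-z_i})\big).
\]
\end{claim}

\begin{proof}
The hypothesis gives $i(\log(1/p_i)+c_i-\rho)\le(n-i)(v+\rho)$. We have $v+\rho\le w+4$, $i=n-o(n)$ and $z_i\le K$. Therefore
\begin{equation}\label{eq:pi}
p_i\,2^{\rho-c_i}\ge(1-o(1))\,2^{-z_i}.
\end{equation}
Both $c_{i+1}-c_i=\gamma L'p_i/n$ and $z_i-z_{i+1}=w/n$ are $o(1)$. So for $i<i'$,
\[
2^{\rho-c_i}-2^{\rho-c_{i+1}}=(1-o(1))(\ln2)\frac{\gamma L}n\,p_i2^{\rho-c_i}\ge(1-o(1))\,\alpha\,(2^{-z_{i+1}}-2^{-z_i}).
\]
Sum this from $i$ to $i'-1$. Then add $2^{\rho-c_{i'}}\ge(1-o(1))2^{-z_{i'}}$, which follows from \eqref{eq:pi} and $p_{i'}\le1+o(1)$.
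\end{proof}

By \eqref{eq:basic2}, the hypothesis of Claim~\ref{clm:recurrence} holds in every run with $i'=n$ and $\rho=r+o(1)$. Taking $i=m$ in the plain run gives
\begin{equation}\label{eq:ins}
2^r\ge(1-o(1))(1+\alpha)(1-2^{-K}).
\end{equation}
This is the bound needed for insertion-only retrieval. To handle updates, we also need to know that they cannot enlarge the plausible set much.

\begin{claim}\label{clm:apriori}
Every run with $a\le b$ has $p_a=O(1/(1+\alpha))$.
\end{claim}

\begin{proof}
For $j\ge a$, the replay principle gives $P(\sigma_a;\varnothing,\{x_{a+1},\dots,x_j\})\subseteq P(\sigma_j)$. By Claim~\ref{clm:feasible}, $p_j\ge p_a-\eta\ge p_a/2$. Let $i=\lfloor(a+n)/2\rfloor$. Both $z_i$ and $(i-a)w/n$ are at least $1/(3K)$ for large $n$. The second of these bounds gives $c_i=\Omega(\alpha p_a)$. The first, together with Claim~\ref{clm:recurrence} for $i'=n$, gives $2^{r-c_i}=\Omega(1+\alpha)$, and hence $c_i=O(1)$. Thus $\alpha p_a=O(1)$, and trivially $p_a\le2$.
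\end{proof}

\subsection{The Cost of Updates}

We now show that updates cost $\log e$ bits per key \emph{in addition to} the cost of the plausible set. With $p^*=1$, the lemma below recovers the main bound of \cite{HKLZ26}. We need it when $\log(1/p^*)$ may be far larger than $v$.

As in \cite{HKLZ26}, we reveal the keys in random order. We aim to save $\log(1/\theta)$ bits on each key when a $\theta$ fraction of the keys remain. To do so, we resample the remaining keys given the state and the revealed keys. The resampled pairs carry information about the values of the unrevealed keys. They carry almost none about the values of the revealed keys, because those could have been overwritten. Hence they tell us something about \emph{which} keys were revealed, and this information is our saving. A related idea, that a data structure must remember which of its keys can be updated, appears in the lower bound of \cite{HKLZ26} for partially value-dynamic retrieval.

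The last step uses the following lemma, proved in Appendix~\ref{sec:appendix}. Here $\bar J=[m]\setminus J$.

\begin{lemma}\label{lem:locate}
Let $Y=(y_1,\dots,y_m)$ consist of independent uniform $v$-bit strings, and let $J$ be a uniform $k$-subset of $[m]$ independent of $Y$. Let $d,\eps\ge0$, and suppose that a random variable $G$ satisfies
\[
I(G;Y)\ge(d-\eps m)v,\qquad I(G;Y_J\mid J,Y_{\bar J})\le\eps mv .
\]
Then, for every $\xi\in(0,1)$,
\[
I(G,Y;J)\ge d\log\frac1{1-k/m+\xi}-\Big(2\eps+\frac1v\Big)m\log\frac1\xi-\log(m+1).
\]
\end{lemma}

\begin{lemma}\label{lem:updates}
Let $v\to\infty$ and $n/2\le m\le i\le n$. Write $X=(x_1,\dots,x_m)$ and $Y=(y_1,\dots,y_m)$. Let $\sigma$ be the state after inserting the first $i$ pairs. Let $\tau_k$ be obtained from $\sigma$ by updating the keys $x_j$, $j\in J$, to fresh uniform values, where $J$ is a uniform $k$-subset of $[m]$. Suppose that
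\[
\|P(\tau_k)\|\le p^*\ \text{ for all }0\le k\le m,\qquad S\le m\big(v+\log(1/p^*)\big)+O(n).
\]
Then
\[
I(\sigma;X,Y)\ge m\Big(v+\log\frac1{\|P(\sigma)\|}+\log e\Big)-o(n).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\E\log|\Omega|$, $\Lambda_\sigma=\Lambda+\log\|P(\sigma)\|$ and $\Lambda^*=\Lambda+\log p^*$. Let $\tau$ be any of the states $\tau_k$, including $\tau_0=\sigma$. Call a list of pairs \emph{plausible for $\tau$} if each pair has the form $(x,q_\tau(x))$ with $x\in P(\tau)$. By Jensen's inequality, such a list $W$ of $d$ pairs satisfies
\begin{equation}\label{eq:A}
H(W\mid\tau)\le d\big(\Lambda+\log\|P(\tau)\|\big)\le d\Lambda^* .
\end{equation}
A uniform list $Z$ of $m$ pairs with distinct keys in $\Omega$ has entropy $m(\Lambda+v)-o(n)$. If such a list is plausible for $\tau$, then
\begin{equation}\label{eq:B}
H(\tau\mid Z)=H(\tau)-H(Z)+H(Z\mid\tau)\le S-m(\Lambda+v)+m\Lambda^*+o(n)=O(n).
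\end{equation}

Let $\pi$ be an independent uniform permutation of $[m]$. Set $Z_j=(x_{\pi(j)},y_{\pi(j)})$ and $H_j=H(Z_j\mid\sigma,Z_{<j})$. We have $H_j\le\Lambda_\sigma\le\Lambda^*$ by \eqref{eq:A}, while $\sum_jH_j\ge H(Z)-S\ge m\Lambda^*-O(n)$. Hence
\begin{equation}\label{eq:C}
\text{any $d$ of the numbers $H_j$ sum to at least }d\Lambda^*-O(n).
\end{equation}

Fix a constant $\xi\in(0,1)$ and integers $k\ge0$, $d\ge1$ with $k+d\le m$. We will prove that
\begin{equation}\label{eq:block}
H_{k+1}+\dots+H_{k+d}\le d\Lambda_\sigma-d\log\frac1{1-k/m+\xi}+o(n).
\end{equation}
Let $J=\{\pi(1),\dots,\pi(k)\}$, and use this set to define $\tau_k$. Draw $Z'$ from the conditional distribution of $Z_{>k}$ given $(\sigma,Z_{\le k})$, the tape and $\Omega$, independently of everything else. Let $W$ be the first $d$ pairs of $Z'$. Then $(\sigma,Z_{\le k},Z')$ is distributed as $(\sigma,Z)$, and
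\begin{equation}\label{eq:D}
H(W\mid\sigma,X,Y,\pi)=H_{k+1}+\dots+H_{k+d}.
\end{equation}
Almost surely, some legal sequence of $i$ insertions from $\Omega$ leads to $\sigma$ and includes all pairs of $Z_{\le k}$ and $Z'$. The updates defining $\tau_k$ are legal after that sequence and do not touch the keys of $Z'$. By the replay principle, $W$ is plausible for both $\sigma$ and $\tau_k$.

\emph{Step 1: $W$ carries information about $Y$.} The variables $(X,\pi,Y_J)$ determine $Z_{\le k}$. Given them, $\sigma$ determines the uniform values $Y_{\bar J}$. Therefore
\begin{align*}
H(Z'\mid X)&\ge H(Z'\mid X,\pi,Y_J)\\
&\ge H(\sigma\mid X,\pi,Y_J)+H(Z'\mid\sigma,X,\pi,Y_J)-H(\sigma\mid Z_{\le k},Z')\\
&\ge(m-k)(v+\Lambda^*)-O(n),
\end{align*}
by \eqref{eq:B} and \eqref{eq:C}. The list $Z'$ is exchangeable given $X$, because $Z_{>k}$ is exchangeable given $(\sigma,Z_{\le k})$. So the successive conditional entropies of its entries are nonincreasing, and
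\[
H(W\mid X)\ge\frac d{m-k}\,H(Z'\mid X)\ge d(v+\Lambda^*)-O(n).
\]
On the other hand, $H(W\mid X,Y)\le H(\sigma\mid X,Y)+H(W\mid\sigma)\le d\Lambda^*+O(n)$ by \eqref{eq:A} and \eqref{eq:B}. Thus
\[
I(W;Y\mid X)\ge dv-O(n).
\]

\emph{Step 2: $W$ carries little information about $Y_J$.} Let $\widehat Y$ list the values of $X$ in $\tau_k$. The fresh values are independent of $(W,X,J,Y)$, so
\[
H(W\mid X,J,Y_{\bar J})=H(W\mid X,J,\widehat Y)\le H(\tau_k\mid X,\widehat Y)+H(W\mid\tau_k)\le d\Lambda^*+O(n).
\]
By \eqref{eq:C} and \eqref{eq:D}, $H(W\mid X,J,Y)\ge d\Lambda^*-O(n)$. Thus
\[
I(W;Y_J\mid X,J,Y_{\bar J})=O(n).
\]

\emph{Step 3: $W$ carries information about $J$.} Apply Lemma~\ref{lem:locate} with $G$ consisting of $X$, $W$, the tape and $\Omega$. By Steps 1 and 2 we may take $\eps=O(1/v)=o(1)$, so
\[
I(X,W,Y;J)\ge d\log\frac1{1-k/m+\xi}-o(n).
\]
Since $J$ is independent of $(\sigma,X,Y)$, we also have
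\[
I(X,W,Y;J)\le I(W;J\mid\sigma,X,Y)\le H(W\mid\sigma)-H(W\mid\sigma,X,Y,\pi).
\]
Together with \eqref{eq:A} and \eqref{eq:D}, this proves \eqref{eq:block}.

Finally, fix a constant $\ell$ and let $d=\lfloor m/\ell\rfloor$. Sum \eqref{eq:block} over $k=0,d,\dots,(\ell-1)d$, and use $H_j\le\Lambda_\sigma$ for the remaining indices. We obtain
\[
I(\sigma;X,Y)\ge H(Z)-\sum_jH_j\ge m(v+\Lambda-\Lambda_\sigma)+\frac m\ell\sum_{s=1}^{\ell}\log\frac1{s/\ell+\xi}-o(n).
\]
As $\ell\to\infty$ and $\xi\to0$, the average of the logarithms tends to $\int_0^1\log(1/\theta)\,d\theta=\log e$.
\end{proof}

\subsection{Final Statement}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:inc}]
By passing to subsequences, we may treat the cases $w>\sqrt{nL}$ and $w\le\sqrt{nL}$ separately.

If $w>\sqrt{nL}$, then $L/w=o(1)$. Part (b) is then the trivial bound $S\ge nv$. Part (a) follows from Lemma~\ref{lem:updates} with $m=i=n$ and $p^*=1$.

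If $w\le\sqrt{nL}$, then $w=o(n)$ and Section~\ref{sec:insertions} applies. Part (b) follows from \eqref{eq:ins}, since $K$ is arbitrary. For part (a), let $m\le i\le b$. The state $\tau_k$ of Lemma~\ref{lem:updates} is the state $\sigma_a$ of the run with parameters $a=i$ and $k$. By Claim~\ref{clm:apriori}, the first hypothesis of the lemma holds with $p^*=\Theta(1/(1+\alpha))$. The second holds because
\[
S\le m\big(v+\log(1+\alpha)\big)+(n-m)(w+1)+2n=m\big(v+\log(1/p^*)\big)+O(n).
\]
Substituting the lemma into \eqref{eq:basic1} for the plain run gives, uniformly for $m\le i\le b$,
\[
S\ge i\Big(v+\log\frac1{p_i}\Big)+nc_i+n\log e-o(n).
\]
So Claim~\ref{clm:recurrence} applies with $i'=b$ and $\rho=r-\log e+o(1)$. At $i=m$ it gives
\[
2^{r-\log e}\ge(1-o(1))(1+\alpha)\big(2^{-1/K}-2^{-K}\big).
\]
Since $K$ is arbitrary and $\gamma\to1$, we conclude that $r\ge\log e+\log(1+L/w)-o(1)$.
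\end{proof}

\section{Lower Bound for Dynamic Retrieval}\label{sec:dyn}

The hard instance is a sliding window, in which each step deletes the oldest key and inserts a new one. We reveal the keys in the window from oldest to newest. When a key is about to be revealed, we know the state just before it was inserted. We can also simulate the future up to the step in which it is deleted. The key is usually implausible in the earlier state, and it stays plausible throughout that future. A counting argument shows that few elements of the universe behave in this way.

Kuszmaul, Liang and Zhou \cite{KLZ25} also compare states at different times to save $n\log e$ bits, in their lower bound for dynamic filters. They use a tree of obfuscating operations. The sliding window replaces that device and lets us charge for collisions in the same inequality.

\subsection{Lower Bound Set-up}

We keep the distribution and notation of Section~\ref{sec:setup}. Step $s$ deletes $x_{s-n}$ if $s>n$, and then inserts $(x_s,y_s)$. Let $\sigma_s$ be the state after step $s$. Put $T=n\lceil L^3\rceil$, so that $T+4n\le N$. For $n\le s<T+3n$ and $1\le u<n$, the next $u$ deletions and insertions are
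\[
D_{s,u}=\{x_{s-n+1},\dots,x_{s-n+u}\},\qquad F_{s,u}=\{x_{s+1},\dots,x_{s+u}\}.
\]
Define
\[
Q_{s,u}=P(\sigma_s;D_{s,u}),\qquad \tQ_{s,u}=P(\sigma_s;D_{s,u},F_{s,u})\subseteq Q_{s,u}.
\]
The set $Q_{s,u}$ depends only on the first $s$ pairs, together with the tape and $\Omega$. By Claim~\ref{clm:feasible}, $\E|Q_{s,u}\setminus\tQ_{s,u}|\le2n$.

\begin{claim}\label{clm:replay}
If $x\in\tQ_{s,u}$, then $q_{\sigma_{s+u}}(x)=q_{\sigma_s}(x)$. Moreover, $x\in\tQ_{s+j,u'}$ whenever $j\ge0$ and $j+u'\le u$.
\end{claim}

\begin{proof}
Let $A$ witness $x\in\tQ_{s,u}$. The next $u$ steps are legal starting from $A$, and they do not touch $x$. This proves the first assertion. After $j$ steps the key set is $(A\setminus D_{s,j})\cup F_{s,j}$, which is consistent with $\sigma_{s+j}$. This set contains $x$ and $D_{s+j,u'}$, and it avoids $F_{s+j,u'}$.
\end{proof}

Choose a time $t$ uniformly from $\{2n,\dots,2n+T-1\}$, independently of everything else, and condition all entropies on it as well. Define
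\[
g(u)=\|\tQ_{t,u}\|,\qquad p_k=\min_{1\le u\le n-k}\frac n{n-u}\,g(u)\quad(1\le k<n).
\]
Let $u_k$ attain this minimum. The sequence $p_k$ is nondecreasing, and $g(n-k)\ge(k/n)p_k$. Chebyshev's sum inequality therefore gives
\begin{equation}\label{eq:cheb}
\sum_{k=1}^{n-1}g(k)\ge\sum_{k=1}^{n-1}\frac kn\,p_k\ge\frac12\sum_{k=1}^{n-1}p_k .
\end{equation}
For $1\le k,u<n$, we also have
\begin{equation}\label{eq:hit}
\big|\Pr[x_{t-k+1}\in Q_{t-k,u}]-g(u)\big|\le3\eta .
\end{equation}
There are three errors here, each at most $\eta$. The new key is uniform on all but at most $N$ elements of $\Omega$. The densities of $Q$ and $\tQ$ differ by at most $\eta$. Finally, shifting $t$ by $k$ changes a density by at most $n/T$.

\subsection{Encoding Argument}

For $1\le k\le n$, let $\cG_k$ consist of all input pairs except those with indices $t-k+1,\dots,t$. By the chain rule,
\begin{equation}\label{eq:chain}
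S\ge\sum_{k=1}^nI_k,\qquad\text{where } I_k=I(\sigma_t;x_{t-k+1},y_{t-k+1}\mid\cG_k).
\end{equation}
For $k=n$ we use only $I_n\ge v$. For $k<n$, define
\[
C_k=\tQ_{t,n-k}\setminus Q_{t-k,u_k},\qquad
B_k=\{x\in Q_{t-k,k}:q_{\sigma_t}(x)\ne q_{\sigma_{t-k}}(x)\}.
\]
Both sets are determined by $\cG_k$ and $\sigma_t$.

\begin{claim}\label{clm:runs}
$\|C_k\|\le(k/n)\,p_k+2\eta$.
\end{claim}

\begin{proof}
Write $u=u_k$. Fix all the randomness except $t$, and fix $x\in\Omega$. Call a time $s\in[n,T+3n)$ \emph{marked} if $x\in\tQ_{s,u}$. If $x\in C_k$ for some choice of $t$, then $t-k$ is unmarked. By Claim~\ref{clm:replay}, all of $t,t+1,\dots,t+(n-k-u)$ are marked.

Consider a maximal interval of $\ell$ marked times. A choice of $t$ as above that lies in this interval must be among its first $k$ times, and cannot be among its last $n-k-u$. So the number of such choices is at most
\[
\max\big\{0,\ \min\{k,\ \ell-(n-u-k)\}\big\}\le\frac k{n-u}\,\ell .
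\]
To check the inequality, use the first term of the minimum if $\ell\ge n-u$, and the second otherwise.

Sum over the intervals, and average over $x$ and the remaining randomness. Only $2n$ of the times $s$ lie outside the range of $t$, and $k\le n-u$. Hence $\|C_k\|\le\frac k{n-u}g(u)+2n/T$.
\end{proof}

\begin{claim}\label{clm:Ik}
For $1\le k<n$,
\[
I_k\ge v+\log\frac1{(k/n)p_k+12\eta}+\gamma L'g(k)-3p_k\log L-O(\eta L).
\]
\end{claim}

\begin{proof}
Let $(x,y)=(x_{t-k+1},y_{t-k+1})$. The true key set at time $t$ witnesses that $x\in\tQ_{t,n-k}$. So \eqref{eq:hit} gives
\[
\Pr[x\notin C_k]\le g(u_k)+3\eta\le p_k+3\eta .
\]
By Claim~\ref{clm:replay}, $B_k\subseteq Q_{t-k,k}\setminus\tQ_{t-k,k}$, and hence $\E|B_k|\le2n$. We have $q_{\sigma_t}(x)=y$, and $y$ is uniform and independent of $x$ and the earlier pairs. So \eqref{eq:hit} also gives $\Pr[x\in B_k]\ge\gamma(g(k)-3\eta)$. Now apply Claims~\ref{clm:pair} and~\ref{clm:runs}.
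\end{proof}

\subsection{Final Statement}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dyn}]
Put $\bar p_k=p_k+12L^{-2}$, so that $(k/n)p_k+12\eta\le(k/n+1/L)\,\bar p_k$. Also put
\[
\Gamma=\frac{\gamma L'}2-3\log L=\frac{\gamma L}2\Big(1-O\Big(\frac{\log L}L\Big)\Big).
\]
Combining \eqref{eq:cheb}, \eqref{eq:chain} and Claim~\ref{clm:Ik}, we get
\[
S\ge nv+\sum_{k=1}^{n-1}\log\frac1{k/n+1/L}+\sum_{k=1}^{n-1}\Big(\log\frac1{\bar p_k}+\Gamma\bar p_k\Big)-O(n/L).
\]
The first sum is at least
\[
n\int_0^1\log\frac1{\theta+1/L}\,d\theta-\log L=n\log e-O\Big(\frac{n\log L}L\Big)-\log L .
\]
For every $p>0$ we have $\log(1/p)+\Gamma p\ge\log(e\Gamma\ln2)$, with equality at $p=1/(\Gamma\ln2)$. Since $L\ln2=\ln(U/n)$, it follows that
\[
S\ge nv+n\log e+n\log\Big(\frac e2\,\gamma\ln\frac Un\Big)-O\Big(\frac{n\log L}L+\log L\Big).\qedhere
\]
\end{proof}

\section{Open Questions}

\paragraph{Updates with constant value size.}
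For constant $v$, Theorem~\ref{thm:inc} determines $\Rinc$ only up to $O(n)$. The formula in part (a) cannot extend to this case. Our construction can use any value-dynamic structure as its base, and for constant $v$ the structure of \cite{KW24} beats minimal perfect hashing by $\Omega(n)$ bits. The optimal value-dynamic redundancy for constant $v$ is itself unknown \cite{HKLZ26}. Is $\Rinc$ equal to that quantity plus $\Rins$, up to $o(n)$?

\paragraph{Time efficiency.}
Our incremental structure finds its base and its layers by exhaustive search, whereas \cite{KPXZZ25} support constant-time operations at the price of a constant factor in the redundancy. How fast can operations be if the redundancy must be within $o(n)$ of the bounds proved here?

\appendix
\section{Locating a Random Set}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:locate}]
For each $j$, let $a_j$ be the conditional probability of the realized value of $y_j$ given $(G,y_{<j})$. Let $b_j$ be its conditional probability given $(G,y_{<j},J)$. Define the score
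\[
\delta_j=\frac1v\log\max\{1,2^va_j\}\in[0,1],
\]
which is a function of $(G,Y)$. By the chain rule,
\begin{equation}\label{eq:scoreall}
\E\sum_{j=1}^m\delta_j\ge\frac{mv-H(Y\mid G)}v=\frac{I(G;Y)}v\ge d-\eps m .
\end{equation}

We next show that little of this score falls on $J$. Fix a $k$-set $J_0$. Summing over the possible values of $y_j$ shows that $\E[(2^{-v}+a_j)/b_j\mid J=J_0]\le2$. By Jensen's inequality,
\begin{align*}
\E[v\delta_j\mid J=J_0]&\le\E[\log(1+2^va_j)\mid J=J_0]\\
&\le1+\E[\log(2^vb_j)\mid J=J_0]=1+v-H(y_j\mid G,y_{<j},J=J_0).
\end{align*}
Further conditioning on $Y_{\bar J_0}$ can only lower these entropies, so their sum over $j\in J_0$ is at least $H(Y_{J_0}\mid G,Y_{\bar J_0},J=J_0)$. Averaging over $J_0$ gives
\begin{equation}\label{eq:scoreJ}
\E\sum_{j\in J}\delta_j\le\frac{m+I(G;Y_J\mid J,Y_{\bar J})}v\le\Big(\eps+\frac1v\Big)m .
\end{equation}

Let $\beta=1-k/m+\xi k/m$, so that $\xi\le\beta\le\min\{1,\,1-k/m+\xi\}$. For a set $J'\subseteq[m]$, define
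\[
f(J')=\prod_{j=1}^m\Big(\frac{\xi^{\one[j\in J']}}\beta\Big)^{\delta_j}.
\]
Suppose first that $J'$ includes each index independently with probability $k/m$, independently of $(G,Y)$. Given $(G,Y)$, each factor has expectation at most $1$, since $s\mapsto s^{\delta_j}$ is concave. The most likely size of $J'$ is $k$, so $\Pr[|J'|=k]\ge1/(m+1)$. Hence $\E f(J')\le m+1$ when $J'$ is instead an independent uniform $k$-set. By \eqref{eq:dv}, \eqref{eq:scoreall} and \eqref{eq:scoreJ},
\begin{align*}
I(G,Y;J)&\ge\E\log f(J)-\log(m+1)\\
&\ge(d-\eps m)\log\frac1\beta-\Big(\eps+\frac1v\Big)m\log\frac1\xi-\log(m+1).
\end{align*}
The bounds on $\beta$ complete the proof.
\end{proof}

\end{document}
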